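\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\N}{\mathbb{N}}

\title{The saturation number of $C_4$ and $K_{s,t}$ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The saturation number $\sat(G,F)$ is the least number of edges in a maximal $F$-free spanning subgraph of $G$. For the random graph $G(n,p)$ with constant $p$, its asymptotic value is known for cliques, for stars and for every cycle except $C_4$. We settle the case of $C_4$, and of every complete bipartite graph. We prove that $\sat(G(n,p),K_{s,t})/n$ converges in probability for all $2\le s\le t$, and we identify the limit. For $C_4$ it equals $\frac12+\frac1p-\tau(p)$, where $\tau(p)$ is a weighted Tur\'an number of $C_4$. At $p=1/2$ this is $1.827$ to three decimal places, while the earlier bounds were $3/2$ and $27/14$.\\

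\noindent\textbf{Keywords:} saturation number; random graph; cycles; complete bipartite graphs
\end{abstract}

\section{Introduction}

Our graphs have no loops or multiple edges, and they are finite unless a countable vertex set is specified. We write $\N=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. For a graph $G$, let $e(G)$ be its number of edges, and let $e(A,B)$ be the number of edges between disjoint vertex sets $A$ and $B$. The neighbourhood of a vertex $x$ is $N_G(x)$. For a vertex set $S$, the symbol $N_G(S)$ stands for the \emph{common} neighbourhood $\bigcap_{x\in S}N_G(x)$. A set $T$ is \emph{complete} to $S$ if $T\subseteq N_G(S)$. The Tur\'an number of $F$ is $\ex(k,F)$. We fix $p\in(0,1)$ and put $q=1-p$. An event concerning the binomial random graph $G(n,p)$ holds \emph{whp} if its probability tends to $1$ as $n\to\infty$.

A spanning subgraph $H$ of $G$ is \emph{$F$-saturated in $G$} if $H$ has no copy of $F$, but $H+e$ has one for every $e\in E(G)\setminus E(H)$. The least number of edges of such a subgraph is $\sat(G,F)$. The host $G=K_n$ has been studied since the work of Erd\H{o}s, Hajnal and Moon \cite{EHM}. Ollmann \cite{O} proved that $\sat(K_n,C_4)=\lfloor(3n-5)/2\rfloor$ for $n\ge5$, and Lan, Shi, Wang and Zhang \cite{LSWZ} proved that $\sat(K_n,C_6)=4n/3+O(1)$. Bohman, Fonoberova and Pikhurko \cite{BFP} showed that $\sat(K_n,K_{s,t})=(2s+t-3)n/2+o(n)$ for $s\le t$. The error term was reduced to $O(1)$ by Mohammadian, Poursoltani and Tayfeh-Rezaie \cite{MPT}.

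Kor\'andi and Sudakov \cite{KS} began the study of the random host $G(n,p)$. The leading term is known for the following basic families.

\begin{thm}
For fixed $k$ and $p$, each of the following holds whp.
\begin{enumerate}[(a)]
\item {\bf\cite{KS}} $\sat(G(n,p),K_k)=(1+o(1))\,n\log_{1/q}n$ if $k\ge3$.
\item {\bf\cite{MT}} $\sat(G(n,p),K_{1,k})=\big(\frac{k-1}{2}+o(1)\big)n$ if $k\ge2$.
\item {\bf\cite{DSZ}} $\sat(G(n,p),C_k)=n+\Theta(n/\ln n)$ if $k\ge5$.
\end{enumerate}
\end{thm}

The one cycle missing from this list is $C_4=K_{2,2}$. The best earlier bounds that we know of for $C_4$ are due to Demidovich, Skorkin and Zhukovskii. Those for general $K_{s,t}$ are due to Miralaei, Mohammadian, Tayfeh-Rezaie and Zhukovskii.

\begin{thm}[\cite{DSZ}]\label{oldC4}
Whp $\sat(G(n,p),C_4)$ is $O(n)$ and is at least $(3/2-o(1))n$. If $p=1/2$, then whp it is at most $(27/14+o(1))n$.
\end{thm}

\begin{thm}[\cite{MMTZ}]\label{oldKst}
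For $2\le s\le t$, whp
\[
\max\Big\{\frac{2s+t-3}{2},\ \frac{t-s}{4p^{s-1}}+\frac{s-1}{2}\Big\}-o(1)\le\frac{\sat(G(n,p),K_{s,t})}{n}\le\frac{t-1}{p^{s-1}}-\frac{t-2s+1}{2}+o(1).
\]
\end{thm}

These results leave the following problem, which to our knowledge was open for every choice of $s$, $t$ and $p$.

\begin{prob}\label{problem}
Let $2\le s\le t$. Does $\sat(G(n,p),K_{s,t})/n$ converge in probability, and if so, to what value? In particular, what is the answer for $C_4$?
\end{prob}

We solve Problem~\ref{problem}. From now on $2\le s\le t$ are fixed, and
\[
r=p^{s-1},\qquad b=\frac{2s+t-3}{2}.
\]
The limit is the value of an optimization problem that does not involve $n$. In the next definition, $\Gamma$ describes the edges among the vertices of very large degree, and $m_i$ is the proportion of vertices attached to the set $S_i$.

\begin{defn}\label{scheme}
A \emph{scheme} $\sigma$ consists of a $K_{s,t}$-free graph $\Gamma$ on $\N$, distinct $(s-1)$-subsets $S_1,S_2,\ldots$ of $\N$, and reals $m_1\ge m_2\ge\cdots\ge0$ with sum $1$, such that
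\begin{equation}\label{mass}
\sum_{i\in I}m_i\le\mu(I)\qquad\text{for every finite set $I$ of indices.}
\end{equation}
Here $\mu(I)$ is the probability that a random subset of $\N$, which contains each element independently with probability $p$, includes $S_i$ for some $i\in I$. Put
\[
w_{ij}=t-1-|S_i\cap N_\Gamma(S_j)|,\qquad \cost(\sigma)=b+\sum_{i<j}\min\{w_{ij}m_i,\ w_{ji}m_j\}.
\]
Let $c_{s,t}(p)$ be the infimum of $\cost(\sigma)$ over all schemes.
\end{defn}

Note that $w_{ij}\ge t-s\ge0$ and $w_{ii}=t-1$. The \emph{basic scheme} has an edgeless graph $\Gamma$, disjoint sets $S_i$, and $m_i=r(1-r)^{i-1}$. Its cost is $b+(t-1)(1-r)/r$, which is the upper bound in Theorem~\ref{oldKst}. In particular, $c_{s,t}(p)$ is finite.

\begin{thm}\label{main}
Let $2\le s\le t$, $p\in(0,1)$ and $\gamma>0$. Then whp
\begin{enumerate}[(a)]
\item $\sat(G(n,p),K_{s,t})\le(c_{s,t}(p)+\gamma)n$;
\item $\sat(G(n,p),K_{s,t})\ge(c_{s,t}(p)-\gamma)n$.
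\end{enumerate}
\end{thm}

For $s=2$ the optimal numbers $m_i$ can be found, and only a weighted Tur\'an problem remains. Define
\[
\tau_t(p)=\sup_\Gamma\sum_{ij\in E(\Gamma),\ i<j}pq^{j-1},
\]
where $\Gamma$ ranges over the $K_{2,t}$-free graphs on $\N$.

\begin{thm}\label{two}
Let $t\ge2$.
\begin{enumerate}[(a)]
\item $c_{2,t}(p)=\frac{t+1}{2}+\frac{(t-1)q}{p}-\tau_t(p)$. Hence whp
\[
\sat(G(n,p),C_4)=\Big(\frac12+\frac1p-\tau_2(p)+o(1)\Big)n.
\]
\item $\tau_t(p)=\Theta(p^{-1/2})$ as $p\to0$.
\item $P(p)\le\tau_2(p)\le P(p)+q^{13}\big(4+\frac{4q}{13p}\big)$, where
\[
P(p)=p(q+2q^2+q^3+2q^4+q^5+2q^6+2q^7+2q^8+3q^9+2q^{10}+3q^{11}+3q^{12}).
\]
In particular, $1.8265<c_{2,2}(1/2)<1.8271$.
\end{enumerate}
\end{thm}

We do not have a closed form for $c_{s,t}(p)$. However, it can be computed to any prescribed accuracy (see Remark 1), and it behaves as follows.

\begin{thm}\label{general}
Let $2\le s\le t$.
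\begin{enumerate}[(a)]
\item $b+\frac12(1-r)^3\le c_{s,t}(p)<b+(t-1)(1-r)/r$ for every $p\in(0,1)$.
\item $c_{s,t}(p)=\big(1+O(p^{1/4})\big)(t-1)p^{1-s}$ as $p\to0$.
\end{enumerate}
\end{thm}

Thus the constant $b$ for the complete host is never correct when $p<1$, although $c_{s,t}(p)\to b$ as $p\to1$. The upper bound in Theorem~\ref{oldKst} is never attained either, but its ratio to the true value tends to $1$ as $p\to0$.

The final edge count in our lower bound is written with a charge like that used for $C_6$ by Lan, Shi, Wang and Zhang \cite{LSWZ}. They sort the vertices into layers around a root, and charge each vertex with its edges to the preceding layer and half of its edges inside its own layer. The saturation condition then shows that the charge is large enough on average. We use a bounded family of $(s-1)$-sets, and take their common neighbourhoods as layers. Here saturation constrains every pair of layers, and the random host limits the sizes of the layers. In the complete host a single $(s-1)$-set plays this part, as in \cite{BFP,MPT}. For the upper bound, the idea of planting a sequence of complete bipartite graphs and then adding edges arbitrarily comes from \cite{MMTZ}. Edges among the vertices of large degree were used for $C_4$ in \cite{DSZ}.

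Section 2 contains the construction for Theorem~\ref{main}($a$). Section 3 reduces Theorem~\ref{main}($b$) to a deterministic statement, Theorem~\ref{det}. Section 4 derives that statement from Theorem~\ref{witness} by the charge argument. Section 5 lists several lemmas, and those that are not quoted are proved in the Appendix. Theorems~\ref{witness}, \ref{two} and \ref{general} are proved in Sections 6--8.

Two more pieces of notation are needed. For a scheme, write $M_k=m_1+\cdots+m_k$ and $M_0=0$. A \emph{finite scheme of length $L\ge1$} is defined as in Definition~\ref{scheme}, except that the indices range over $[L]$, the vertex set of $\Gamma$ is $S_1\cup\cdots\cup S_L$, and we only require $M_L\le1$. Its cost is given by the same formula. Keeping the first $L$ indices of a scheme gives a finite scheme of no larger cost.

\section{Proof of Theorem~\ref{main}($a$)}

\begin{lem}\label{typical}
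Whp $G=G(n,p)$ has the following property. For every vertex set $W$ with $|W|\le\ln n$ and every $J\subseteq W$, the number of vertices $x\notin W$ with $N_G(x)\cap W=J$ differs from $p^{|J|}q^{|W|-|J|}n$ by at most $n^{2/3}$.
\end{lem}

\begin{proof}
For given $W$ and $J$ this number is binomial, so by Hoeffding's inequality the estimate fails with probability $\exp(-\Omega(n^{1/3}))$. There are $\exp(O(\ln^2n))$ choices of $W$ and $J$.
\end{proof}

Call a graph with this property \emph{typical}. A typical graph has minimum degree $(p+o(1))n$, and for large $n$ it contains a clique of any fixed order. Suppose that $W$ is a set of $k\le\ln n$ vertices of a typical graph, and that $S_i\subseteq W$ for $i\in I$. Summing over the sets $J$ that include some $S_i$ gives
\begin{equation}\label{union}
\bigg|\,\Big|\bigcup_{i\in I}N_G(S_i)\setminus W\Big|-\mu(I)n\,\bigg|\le2^kn^{2/3}.
\end{equation}

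The next lemma controls the tail of a scheme.

\begin{lem}\label{tail}
Every scheme $\sigma$ satisfies
\[
\cost(\sigma)-b\ge\frac13\sum_{k\ge4}\binom k2(m_k-m_{k+1})\qquad\text{and}\qquad\sum_{L\ge1}(1-M_L)\le3\cost(\sigma).
\]
\end{lem}

\begin{proof}
Call a pair of distinct indices $i,j$ \emph{free} if $w_{ij}w_{ji}=0$. This happens only if $s=t$ and $S_i$ is complete to $S_j$ in $\Gamma$. The union of two distinct $(s-1)$-sets has at least $s$ elements, so a $4$-cycle of free pairs would give a copy of $K_{s,t}$ in $\Gamma$. Hence any four indices span at least two non-free pairs. By averaging, at least a third of the pairs in $[k]$ are non-free when $k\ge4$. A non-free pair $i<j$ contributes at least $m_j=\sum_{k\ge j}(m_k-m_{k+1})$ to the cost. This proves the first inequality.

Since $\binom k2\le k$ for $k\le3$ and $\sum_kk(m_k-m_{k+1})=1$, it follows that
\[
\sum_{L\ge1}(1-M_L)=\sum_{j\ge1}(j-1)m_j=\sum_{k\ge1}\binom k2(m_k-m_{k+1})\le3(\cost(\sigma)-b)+1\le3\cost(\sigma).\qedhere
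\]
\end{proof}

\begin{lem}\label{construct}
Let $\sigma$ be a fixed finite scheme of length $L$. Every typical graph $G$ on $n$ vertices satisfies
\[
\sat(G,K_{s,t})\le\big(\cost(\sigma)+4(t-1)r^{-2}L(1-M_L)+o(1)\big)n.
\]
\end{lem}

\begin{proof}
Identify $W=V(\Gamma)$ with a clique of $G$, and let $k=|W|$. By \eqref{mass}, \eqref{union} and Hall's theorem, there are disjoint sets $V_i\subseteq N_G(S_i)\setminus W$, $i\in[L]$, with
\[
|V_i|=\max\{0,\lfloor m_in-2^kn^{2/3}\rfloor\}.
\]
Let $R_0$ be the set of vertices outside $W\cup V_1\cup\cdots\cup V_L$. Then $|R_0|=(1-M_L+o(1))n$.

We cover $R_0$ greedily. Suppose that $R_{j-1}\ne\emptyset$ and $j=O(\ln n)$. Choose a uniformly random $(s-1)$-set $S$ of vertices that avoids $S_1,\ldots,S_{L+j-1}$. Each vertex of $G$ lies in $N_G(S)$ with probability $r+o(1)\ge r/2$. So some such set $S_{L+j}$ has at least $r|R_{j-1}|/2$ common neighbours in $R_{j-1}$. Let $V_{L+j}=N_G(S_{L+j})\cap R_{j-1}$ and $R_j=R_{j-1}\setminus V_{L+j}$. The process stops after $O(\ln n)$ steps, and
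\[
|V_{L+j}|\le(1-r/2)^{j-1}|R_0|.
\]
Let $V_0$ be the union of all the sets $S_i$, and delete the vertices of $V_0$ from $V_1,V_2,\ldots$. Now $V_0,V_1,V_2,\ldots$ partition $V(G)$, and $|V_0|=O(\ln n)$.

Let $H_0$ consist of $\Gamma$ and all edges between $S_i$ and $V_i$, for all $i\ge1$. Vertices outside $V_0$ have degree $s-1$ in $H_0$, so they lie in no copy of $K_{s,t}$. Thus $H_0$ is $K_{s,t}$-free. Extend $H_0$ arbitrarily to a graph $H$ that is $K_{s,t}$-saturated in $G$.

Every vertex $x\notin S_j$ has at most $t-1$ neighbours in $N_H(S_j)\supseteq V_j$, since otherwise $S_j\cup\{x\}$ would have $t$ common neighbours. This bounds all edges of $H$, as follows.
\begin{enumerate}[(1)]
\item At most $(s-1)n+O(\ln^2n)$ edges meet $V_0$.
\item At most $(t-1)n/2$ edges lie inside the sets $V_j$ with $j\ge1$.
\item Let $i,j\in[L]$ be distinct. A vertex of $V_i$ has $|S_i\cap N_\Gamma(S_j)|$ neighbours in $N_H(S_j)\cap V_0$ already, so it has at most $w_{ij}$ neighbours in $V_j$. Hence $e(V_i,V_j)\le\min\{w_{ij}m_i,w_{ji}m_j\}n$.
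\item A vertex of $V_{L+j}$ has at most $(t-1)(L+j-1)\le(t-1)Lj$ neighbours in $V_1\cup\cdots\cup V_{L+j-1}$. The total number of these edges is at most
\[
(t-1)L|R_0|\sum_{j\ge1}j(1-r/2)^{j-1}=4(t-1)r^{-2}L|R_0|.
\]
\end{enumerate}
Adding the four bounds proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}($a$):} Choose a scheme $\sigma$ with $\cost(\sigma)\le c_{s,t}(p)+\gamma/2$, and let $K\ge2$. Since $\sum_{L\le K}1/L>\ln K$, Lemma~\ref{tail} gives some $L\le K$ with
\begin{equation}\label{goodL}
L(1-M_L)\le3\cost(\sigma)/\ln K.
\end{equation}
Take $K$ large and apply Lemmas~\ref{typical} and \ref{construct} to the first $L$ indices of $\sigma$.\qed\medskip

\noindent{\bf Remark 1.} Let $c^{(K)}$ be the minimum of $\cost(\sigma)+4(t-1)r^{-2}L(1-M_L)$ over finite schemes of length $L\le K$. Finding $c^{(K)}$ amounts to minimizing finitely many piecewise linear functions over polytopes. Lemma~\ref{construct}, Theorem~\ref{main}($b$) and \eqref{goodL} show that
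\[
c_{s,t}(p)\le c^{(K)}\le\Big(1+\frac{12(t-1)}{r^2\ln K}\Big)c_{s,t}(p).
\]

\section{Proof of Theorem~\ref{main}($b$)}

Let $H$ be a $K_{s,t}$-free graph. A pair of non-adjacent vertices $x,y$ is \emph{closed} if $H+xy$ contains $K_{s,t}$, and is \emph{open} otherwise. If $H$ is $K_{s,t}$-saturated in $G$, then no open pair of $H$ is an edge of $G$.

\begin{lem}\label{fewopen}
Fix $C>0$. Whp every graph that is $K_{s,t}$-saturated in $G(n,p)$ and has at most $Cn$ edges has at most $n\ln^2n$ open pairs.
\end{lem}

\begin{proof}
There are at most $n^{2Cn}$ graphs on $[n]$ with at most $Cn$ edges. Suppose that one of them is $K_{s,t}$-free and has more than $n\ln^2n$ open pairs. The probability that $G(n,p)$ misses all these pairs is at most $q^{n\ln^2n}$. A union bound completes the proof.
\end{proof}

The rest of the argument is deterministic.

\begin{thm}\label{det}
Let $n$ range over an infinite set of integers. For each $n$, let $H_n$ be a $K_{s,t}$-free spanning subgraph of a typical graph $G_n$ on $n$ vertices. If $H_n$ has $O(n)$ edges and $o(n^2)$ open pairs, then $\limsup e(H_n)/n\ge c_{s,t}(p)$.
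\end{thm}

\noindent{\bf Proof of Theorem~\ref{main}($b$):} Whp $G(n,p)$ is typical and satisfies the conclusion of Lemma~\ref{fewopen} with $C=c_{s,t}(p)$. Suppose that, for infinitely many $n$, some graph $G_n$ with both properties has $\sat(G_n,K_{s,t})<(c_{s,t}(p)-\gamma)n$. Then the minimum saturated subgraphs of these graphs contradict Theorem~\ref{det}.\qed

\section{Proof of Theorem~\ref{det}}

Let $H$ be a $K_{s,t}$-free graph and let $S$ be a set of $s-1$ vertices. A vertex is \emph{full} to $S$ if it has at least $t-1$ neighbours in $N_H(S)$. We say that $S$ \emph{witnesses} a pair of vertices if one of them lies in $N_H(S)$ and the other is full to $S$. The following statement, proved in Section 6, says that almost all closed pairs have a witness with a common neighbourhood of linear size.

\begin{thm}\label{witness}
For all $C,\varepsilon>0$ there is $\delta>0$ with the following property. If $H$ is a $K_{s,t}$-free graph with $n\ge t/\delta$ vertices and at most $Cn$ edges, then all but at most $\varepsilon n^2$ closed pairs of $H$ are witnessed by an $(s-1)$-set $S$ with $|N_H(S)|>\delta n$.
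\end{thm}

Let $G=G_n$ and $H=H_n$ be as in Theorem~\ref{det}. Neighbourhoods without a subscript are taken in $H$. List the $(s-1)$-subsets of $V(H)$ as $S_1,S_2,\ldots$ so that $|N(S_1)|\ge|N(S_2)|\ge\cdots$. Number the vertices $1,2,\ldots$ in order of their first appearance in this list, breaking ties arbitrarily.

For each $L$, there are finitely many possibilities for the sets $S_1,\ldots,S_L$ and the numbered graph that $H$ induces on their union. By a diagonal argument, we pass to a subsequence along which these data are eventually constant for every $L$, and $|N(S_i)|/n$ has a limit $m_i$ for every $i$. We obtain a $K_{s,t}$-free graph $\Gamma$ on $\N$, distinct $(s-1)$-sets $S_i$, and numbers $m_1\ge m_2\ge\cdots\ge0$. Define $w_{ij}$ from these as in Definition~\ref{scheme}.

For $i\ne j$ the set $S_i\cup S_j$ has at least $s$ vertices, so
\begin{equation}\label{disjoint}
|N(S_i)\cap N(S_j)|\le t-1.
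\end{equation}
Since $N(S_i)\subseteq N_G(S_i)$, inequalities \eqref{union} and \eqref{disjoint} imply \eqref{mass}. In particular, $\sum_im_i\le1$ and $m_i\to0$.

Given $\varepsilon>0$, take $\delta$ from Theorem~\ref{witness} and choose $L$ with $m_{L+1}<\delta$. For large $n$, every $(s-1)$-set with more than $\delta n$ common neighbours is among $S_1,\ldots,S_L$. Moreover, only $o(n^2)$ pairs are edges or open pairs. We have shown the following.

\begin{quote}
$(*)$ For every $\varepsilon>0$ and every sufficiently large fixed $L$, at most $(\varepsilon+o(1))n^2$ pairs of vertices are witnessed by none of $S_1,\ldots,S_L$.
\end{quote}

\noindent{\bf Claim 1.} $\sum_im_i=1$. Consequently $\sigma=(\Gamma,(S_i),(m_i))$ is a scheme.\medskip

\noindent{\bf Proof.} Let $\lambda=1-\sum_im_i$. For each fixed $L$, at least $(\lambda-o(1))n$ vertices lie outside $N(S_1)\cup\cdots\cup N(S_L)$. No pair of these vertices is witnessed by any of $S_1,\ldots,S_L$. By $(*)$ we have $\lambda^2/2\le\varepsilon$ for every $\varepsilon>0$.\qed\medskip

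For indices $i$ and $j$, possibly equal, let $X_{ij}$ be the set of vertices of $N(S_i)$ that are not full to $S_j$.\medskip

\noindent{\bf Claim 2.} $\min\{|X_{ij}|,|X_{ji}|\}=o(n)$ for all fixed $i$ and $j$.\medskip

\noindent{\bf Proof.} Given $\varepsilon>0$, choose $L\ge\max\{i,j\}$ as in $(*)$. By \eqref{disjoint}, only $O(1)$ vertices lie in two of $N(S_1),\ldots,N(S_L)$. Let $x\in X_{ij}$ and $y\in X_{ji}$ be distinct vertices that are not of this kind. Suppose that $S_k$ witnesses $\{x,y\}$, where $k\le L$. Then either $k=i$ and $y$ is full to $S_i$, or $k=j$ and $x$ is full to $S_j$. Both are impossible. So $(*)$ gives $|X_{ij}||X_{ji}|\le(2\varepsilon+o(1))n^2$, and $\varepsilon$ was arbitrary.\qed\medskip

We now define the layers. Fix any $L$. The root layer $V_0$ consists of $S_1\cup\cdots\cup S_L$ together with all vertices lying in two of $N(S_1),\ldots,N(S_L)$. For $i\in[L]$, let $V_i=N(S_i)\setminus V_0$. The layers are disjoint, $|V_0|=O(1)$ and $|V_i|=(m_i+o(1))n$. Write $n_i(x)=|N(x)\cap V_i|$.

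\begin{defn}
For $j\in[L]$, the \emph{charge} of a vertex $x\in V_j$ is
\[
g(x)=\sum_{i=0}^{j-1}n_i(x)+\frac12n_j(x).
\]
\end{defn}

Each edge contributes at most $1$ to the total charge, so the total charge is at most $e(H)$.\medskip

\noindent{\bf Claim 3.} Let $i,j\in[L]$. All but $O(1)$ vertices $x\in V_i\setminus X_{ij}$ satisfy $n_j(x)\ge w_{ij}$.\medskip

\noindent{\bf Proof.} Each vertex of $V_0\setminus S_i$ has at most $t-1$ neighbours in $N(S_i)$. Hence all but $O(1)$ vertices $x\in V_i$ satisfy $N(x)\cap V_0=S_i$. If such a vertex is full to $S_j$, then it has at least $t-1$ neighbours in $N(S_j)\subseteq V_0\cup V_j$. For large $n$, exactly $|S_i\cap N_\Gamma(S_j)|$ of its neighbours in $N(S_j)$ lie in $V_0$. The others lie in $V_j$.\qed\medskip

We can now bound the charge of a layer $V_j$. Every $x\in V_j$ has $n_0(x)\ge s-1$. By Claims 2 and 3 with $i=j$, all but $o(n)$ vertices $x\in V_j$ have $n_j(x)\ge t-1$. For $1\le i<j$, we have
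\[
\sum_{x\in V_j}n_i(x)=e(V_i,V_j)=\sum_{y\in V_i}n_j(y).
\]
By Claim 2, one of $X_{ji}$ and $X_{ij}$ has size $o(n)$. Applying Claim 3 on that side shows that $e(V_i,V_j)\ge\min\{w_{ij}m_i,w_{ji}m_j\}n-o(n)$. Since $s-1+(t-1)/2=b$, we obtain
\[
\sum_{x\in V_j}g(x)\ge\Big(bm_j+\sum_{i=1}^{j-1}\min\{w_{ij}m_i,w_{ji}m_j\}\Big)n-o(n).
\]
Summing over $j\in[L]$ gives
\[
\limsup\frac{e(H_n)}n\ge bM_L+\sum_{i<j\le L}\min\{w_{ij}m_i,w_{ji}m_j\}.
\]
By Claim 1, the right side tends to $\cost(\sigma)\ge c_{s,t}(p)$ as $L\to\infty$. This proves Theorem~\ref{det}.\qed

\section{Several Lemmas}

The first lemma is a weighted form of the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\begin{lem}\label{weighted}
Let $B$ be a bipartite graph with finite or countable parts $X$ and $Y$, in which any two vertices of $Y$ have at most $h$ common neighbours. Let $\omega:X\cup Y\to[0,\delta]$ give each part total weight at most $\Lambda$. Then
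\[
\sum_{xy\in E(B)}\omega(x)\omega(y)\le\sqrt{(h+1)\delta\Lambda^3}.
\]
\end{lem}

\begin{lem}\label{harris}
Every scheme satisfies $1-M_k\ge(1-r)^k$ for all $k\ge0$.
\end{lem}

\begin{lem}[Rado \cite{R}]\label{rado}
Let $x_1\ge\cdots\ge x_L$ and $y_1\ge\cdots\ge y_L$ be reals. Suppose that $x_1+\cdots+x_k\le y_1+\cdots+y_k$ for all $k\in[L]$, with equality for $k=L$. Then $(x_1,\ldots,x_L)$ is a convex combination of permutations of $(y_1,\ldots,y_L)$.
\end{lem}

\begin{lem}[Clapham, Flockhart and Sheehan \cite{CFS}]\label{values}
The values of $\ex(k,C_4)$ for $k=1,\ldots,13$ are $0,1,3,4,6,7,9,11,13,16,18,21,24$.
\end{lem}

\begin{lem}\label{nested}
There is a $C_4$-free graph on $[13]$ in which $[k]$ spans exactly $\ex(k,C_4)$ edges for every $k\le13$.
\end{lem}

The proofs of Lemmas~\ref{weighted}, \ref{harris} and \ref{nested} are in the Appendix.

\section{Proof of Theorem~\ref{witness}}

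Let $D=\lceil4C/\varepsilon\rceil$ and $\delta=\varepsilon^2/8^{D+1}$. Call a vertex \emph{low} if its degree is at most $D$, and call a vertex set \emph{light} if it has at most $\delta n$ common neighbours. At most $2Cn/D\le\varepsilon n/2$ vertices are not low, so at most $\varepsilon n^2/2$ pairs contain such a vertex.

Consider a closed pair of low vertices, and a copy of $K_{s,t}$ created by joining them. Name the two vertices $x$ and $y$ so that the sides of this copy are $S\cup\{x\}$ and $T\cup\{y\}$, where $|S|=s-1$ and $|T|=t-1$. In $H$ we have $y\in N(S)$ and $x\in N(T)$, and $S$ is complete to $T$.

The set $S$ witnesses $\{x,y\}$, so we are done with this pair if $S$ is not light. If $T$ is not light, then $|N(T)|>\delta n\ge t$. This forces $|T|<s$, and hence $s=t$. In that case $T$ is a witness of the required kind. It remains to count the pairs for which both $S$ and $T$ are light.

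Form a bipartite graph $B$ with the light $(s-1)$-sets as one part and the light $(t-1)$-sets as the other, using two disjoint copies if $s=t$. Join $S$ to $T$ when $S$ is complete to $T$ in $H$. A $4$-cycle $STS'T'$ in $B$ would make $S\cup S'$ complete to $T\cup T'$. These unions have at least $s$ and $t$ vertices respectively, so $B$ has no $4$-cycle.

For a light set $U$, let $\omega(U)$ be the number of low vertices in $N(U)$ divided by $n$. Then $\omega(U)\le\delta$. A low vertex lies in $N(U)$ for at most $2^D$ sets $U$, so each part of $B$ has total weight at most $2^D$. By Lemma~\ref{weighted} with $h=1$, the number of remaining pairs is at most
\[
n^2\sum_{ST\in E(B)}\omega(S)\omega(T)\le n^2\sqrt{2\delta\cdot8^D}=\frac{\varepsilon n^2}2.
\]
This proves Theorem~\ref{witness}.\qed

\section{Proof of Theorem~\ref{two}}

To prove ($a$), let $s=2$. Vertices of $\Gamma$ outside the sets $S_i$ do not affect the cost, so we may assume that $S_i=\{i\}$. Then $\mu(I)=1-q^{|I|}$, and $w_{ij}=w_{ji}$ equals $t-2$ if $ij\in E(\Gamma)$ and $t-1$ otherwise. The numbers $m_i=pq^{i-1}$ satisfy \eqref{mass}. With them, the cost is
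\[
\frac{t+1}2+\frac{(t-1)q}p-\sum_{ij\in E(\Gamma),\ i<j}pq^{j-1}.
\]
Optimizing over $\Gamma$ gives the upper bound on $c_{2,t}(p)$.

For the lower bound, let $\sigma$ be any scheme. Fix $K$, and choose $L\ge K$ with $M_L\ge1-q^K$. Define $y_1,\ldots,y_L$ by
\[
y_1+\cdots+y_k=\min\{1-q^k,M_L\}\qquad(k\in[L]).
\]
The right side is a concave non-decreasing function of $k\ge0$, so $y_1\ge\cdots\ge y_L\ge0$. Also $y_j=pq^{j-1}$ for $j\le K$. By \eqref{mass} we have $M_k\le y_1+\cdots+y_k$, with equality for $k=L$. So Lemma~\ref{rado} applies to $(m_1,\ldots,m_L)$ and $(y_1,\ldots,y_L)$.

The function $\Phi(x)=\sum_{i<j\le L}w_{ij}\min\{x_i,x_j\}$ is concave. Hence $\Phi(m_1,\ldots,m_L)$ is at least the value of $\Phi$ at some permutation of $(y_1,\ldots,y_L)$. Relabelling the vertices of $\Gamma[[L]]$ according to that permutation, we get a $K_{2,t}$-free graph $\Gamma'$ on $[L]$ such that
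\[
\cost(\sigma)-b\ge\sum_{i<j\le L}\big(t-1-\mathbf 1_{ij\in E(\Gamma')}\big)y_j\ge(t-1)\sum_{j\le K}(j-1)pq^{j-1}-\tau_t(p).
\]
In the last step we dropped the non-negative terms with $j>K$. Letting $K\to\infty$ gives the required lower bound. Together with Theorem~\ref{main}, this proves ($a$).\medskip

For a graph $\Gamma$ on $\N$, let $e_k$ be the number of edges spanned by $[k]$. Since $pq^{j-1}=\sum_{k\ge j}p^2q^{k-1}$, we have
\begin{equation}\label{abel}
\sum_{ij\in E(\Gamma),\ i<j}pq^{j-1}=\sum_{k\ge1}p^2q^{k-1}e_k.
\end{equation}

To prove ($b$), recall from \cite{KST} that $\ex(k,K_{2,t})=O(k^{3/2})$. The numbers $kp^2q^{k-1}$, $k\ge1$, form a probability distribution with mean at most $2/p$. So \eqref{abel} and Jensen's inequality give $\tau_t(p)=O(p^{-1/2})$. Conversely, let $p\le1/2$ and $k=\lfloor1/p\rfloor$. By \cite{ERS}, there is a $C_4$-free graph on $[k]$ with $\Omega(k^{3/2})$ edges. Each of its edges has weight at least $pq^k\ge p/4$. Hence $\tau_t(p)=\Omega(p^{-1/2})$.\medskip

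To prove ($c$), let $\Gamma_0$ be the graph of Lemma~\ref{nested}, with isolated vertices $14,15,\ldots$ added. By Lemma~\ref{values}, its total weight is $P(p)$. Now let $\Gamma$ be any $C_4$-free graph on $\N$. For $k\le13$, the set $[k]$ spans no more edges in $\Gamma$ than in $\Gamma_0$. For $i\ge1$, averaging over $13$-element subsets gives
\[
e_{13+i}\le\frac{24}{78}\binom{13+i}2=24+4i+\frac4{13}\binom i2.
\]
By \eqref{abel}, the weight of $\Gamma$ exceeds $P(p)$ by at most
\[
\sum_{i\ge1}p^2q^{12+i}\Big(4i+\frac4{13}\binom i2\Big)=q^{13}\Big(4+\frac{4q}{13p}\Big).
\]
Finally, $P(1/2)=5513/8192$, and so
\[
1.8265<\frac52-\frac{5513+56/13}{8192}\le c_{2,2}(1/2)\le\frac52-\frac{5513}{8192}<1.8271.
\]
This proves Theorem~\ref{two}.\qed

\section{Proof of Theorem~\ref{general}}

To prove ($a$), take the basic scheme and make $S_1$ complete to $S_2$. The graph $\Gamma$ remains $K_{s,t}$-free, and the cost drops by $(s-1)m_2>0$. This gives the strict upper bound. On the other hand, Lemmas~\ref{tail} and \ref{harris} show that every scheme satisfies
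\[
\cost(\sigma)-b\ge\frac12\sum_{k\ge4}k(m_k-m_{k+1})\ge\frac12(1-M_3)\ge\frac12(1-r)^3.
\]

The upper bound in ($b$) follows from ($a$), since $r\le p$. For the lower bound, let $\sigma$ be any scheme. Put $a_{ij}=|S_i\cap N_\Gamma(S_j)|$, $\theta=p^{1/4}$ and $\varphi_i=\min\{1,m_i/(\theta r)\}$.\medskip

\noindent{\bf Claim 1.} $\sum_{i,j}a_{ij}m_im_j\le\sqrt{t(s-1)^3p}$.\medskip

\noindent{\bf Proof.} Form a bipartite graph between the vertices of $\Gamma$ and the indices, joining $v$ to $j$ when $v\in N_\Gamma(S_j)$. Any two indices have at most $t-1$ common neighbours. Give $v$ the weight $\sum_{i:\,v\in S_i}m_i$, and give $j$ the weight $m_j$. By \eqref{mass} all weights are at most $p$. The total weights of the parts are $s-1$ and $1$. The sum in the claim is the total weight of the edges, so Lemma~\ref{weighted} applies.\qed\medskip

\noindent{\bf Claim 2.} $\sum_i\varphi_i(1-M_i)\ge(1-\theta/2)/r-3/2$.\medskip

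\noindent{\bf Proof.} Let $\ell\ge0$ be the number of indices with $m_i\ge\theta r$, and let $\lambda=1-M_\ell$. Lemma~\ref{harris} gives $\lambda\ge(1-r)^\ell$ and
\[
\sum_{i\le\ell}\varphi_i(1-M_i)\ge\sum_{i=1}^{\ell}(1-r)^i\ge\frac{(1-r)(1-\lambda)}r\ge\frac{1-\lambda}r-1.
\]
For the other indices,
\[
\sum_{i>\ell}\varphi_i(1-M_i)=\frac1{\theta r}\sum_{\ell<i<j}m_im_j=\frac1{2\theta r}\Big(\lambda^2-\sum_{i>\ell}m_i^2\Big)\ge\frac{\lambda^2}{2\theta r}-\frac12.
\]
The claim follows because $\lambda^2/(2\theta)-\lambda\ge-\theta/2$.\qed\medskip

For $i<j$, we have
\[
\min\{w_{ij}m_i,w_{ji}m_j\}\ge\min\{w_{ij},w_{ji}\}\varphi_im_j\ge(t-1)\varphi_im_j-\frac{(a_{ij}+a_{ji})m_im_j}{\theta r}.
\]
Summing over all such pairs and using Claims 1 and 2, we get
\[
\cost(\sigma)\ge(t-1)\Big(\frac{1-\theta/2}r-\frac32\Big)-\frac{\sqrt{t(s-1)^3p}}{\theta r}=\big(1-O(p^{1/4})\big)\frac{t-1}r.
\]
The bound does not depend on $\sigma$, so Theorem~\ref{general} follows.\qed

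\section*{Appendix}

\noindent{\bf Proof of Lemma~\ref{weighted}:} Write $\omega(A)$ for the total weight of a set $A$. The sum to be bounded is $Z=\sum_{x\in X}\omega(x)\,\omega(N_B(x))$. By the Cauchy--Schwarz inequality,
\[
Z^2\le\Lambda\sum_{x\in X}\omega(x)\,\omega(N_B(x))^2=\Lambda\sum_{y,y'\in Y}\omega(y)\omega(y')\,\omega\big(N_B(y)\cap N_B(y')\big).
\]
In the last sum, the terms with $y\ne y'$ contribute at most $h\delta\Lambda^2$. Those with $y=y'$ contribute at most $\Lambda\sum_y\omega(y)^2\le\delta\Lambda^2$. Hence $Z^2\le(h+1)\delta\Lambda^3$.\qed\medskip

\noindent{\bf Proof of Lemma~\ref{harris}:} For each $i$, the event that the random set of Definition~\ref{scheme} does not include $S_i$ is decreasing and has probability $1-r$. Harris's inequality \cite{H} states that decreasing events in a product space are positively correlated. Thus $1-\mu([k])\ge(1-r)^k$, and \eqref{mass} completes the proof.\qed\medskip

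\noindent{\bf Proof of Lemma~\ref{nested}:} Take the following numbering of the polarity graph of the projective plane of order $3$.
\[
\begin{array}{c|l||c|l}
v&N(v)&v&N(v)\\\hline
1&2,3,4,5&8&3,7,9,13\\
2&1,3,6,11&9&3,8,10,12\\
3&1,2,8,9&10&5,6,9\\
4&1,5,7,12&11&2,6,12,13\\
5&1,4,10,13&12&4,9,11\\
6&2,7,10,11&13&5,8,11\\
7&4,6,8&&
\end{array}
\]
No two of the lists have two entries in common, so the graph is $C_4$-free. The vertices $1,\ldots,13$ have $0,1,2,1,2,1,2,2,2,3,2,3,3$ smaller neighbours, respectively. The partial sums of this sequence are the values in Lemma~\ref{values}.\qed

\end{document}
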